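\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Sep}{\vert{\mathcal S}\vert}

\title[Invariant Hypersurfaces and Nodal Blocks]{Invariant Hypersurfaces and Nodal Blocks for Arbitrary Codimension One Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
After blowing up a germ of codimension one foliation on $(\C^n,0)$, the nodal separating blocks cut the exceptional divisor into pieces. We prove that each piece carries an invariant hypersurface, unless the foliation is dicritical over the origin inside that piece. Saddle-nodes are allowed and no reduction of singularities is assumed. The exception cannot be removed, and the examples showing this disprove the local Brunella alternative conjectured by Cano and Ravara-Vago.
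\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study how the invariant hypersurfaces of a germ of codimension one holomorphic foliation are distributed among the pieces into which the nodal singularities cut an exceptional divisor. Cano, Mattei and Ravara-Vago \cite{CMR} found an invariant hypersurface in each piece under three hypotheses: the foliation is non-dicritical, it has no saddle-nodes, and a nodal reduction of singularities is given. We remove the last two. We replace the first by a condition that involves only the given piece and only the fiber over the origin. Our main result is the following.

\begin{theorem}\label{teo:main}
Let $\F_0$ be a codimension one foliation on $(\C^n,0)$, $n\geq 2$, defined by a $1$-form $\omega$. Let
$$
\pi:(M,E,\F)\rightarrow((\C^n,0),\emptyset,\F_0)
$$
be a modification, for instance any composition of blow-ups with nonsingular centers, and let $\Sep$ be the union of its nodal separating blocks. Each connected component $C$ of $E\setminus\Sep$ has at least one of the following properties:
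\begin{enumerate}
\item[a)] There is an irreducible invariant hypersurface $H_0$ of $\F_0$ whose strict transform $H$ satisfies $\emptyset\neq H\cap E\subset C$.
\item[b)] There is a holomorphic germ $\varphi:(\C^2,0)\rightarrow M$ that sends the axis $x=0$ into $C\cap\pi^{-1}(0)$ and satisfies $(\pi\circ\varphi)^*\omega=h\,dy$, with $h\not\equiv0$.
\end{enumerate}
In particular, if $\F_0$ is non-dicritical, then {\rm a)} holds for every $C$.
\end{theorem}

We call a map as in b) a {\em fan in $C$}. It is a family of invariant curves through the origin that moves across the leaves.

The existence of invariant hypersurfaces was asked by Thom. It was proved by Camacho and Sad \cite{CS} for $n=2$. For non-dicritical foliations it was proved by Cano and Cerveau \cite{CC} for $n=3$ and by Cano and Mattei \cite{CM} for $n>3$. It fails in the dicritical examples of Jouanolou \cite{Jou}. For $n=3$, only the compact dicritical components are known to be an obstruction, see \cite{CRS,CRV}.

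Mar\'{\i}n and Mattei \cite{MM} observed that a nodal point $x\,dy-\lambda y\,dx=0$, $\lambda\in{\mathbb R}_{>0}\setminus{\mathbb Q}$, separates the nearby leaves. In dimension two, Ortiz-Bobadilla, Rosales-Gonz\'alez and Voronin \cite{ORV} obtained an invariant curve in each piece of the divisor bounded by nodal corners, and Camacho and Rosas \cite{CR} sharpened this result. The nodal separating blocks of \cite{CMR} are the higher dimensional counterpart of these corners. Roughly, they are closed connected sets made of corners at which the foliation is linear with real residues of both signs. The count of pieces given in \cite[Theorem 2]{CMR} also holds in our generality:

\begin{theorem}\label{teo:count}
In the situation of Theorem \ref{teo:main}, let $s$ be the number of nodal separating blocks. Then $E\setminus\Sep$ has exactly $s+1$ connected components. Hence a foliation without fans, in particular a non-dicritical one, has at least $s+1$ irreducible invariant hypersurfaces.
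\end{theorem}

One would like to drop alternative b) as soon as $s\geq1$. In dimension two b) implies a), and the reductions of Jouanolou's examples have no blocks. In fact b) cannot be dropped, even for CH-foliations (those without saddle-nodes). Any prescribed set of pieces may be empty of invariant hypersurfaces.

\begin{theorem}\label{teo:examples}
Take $n\geq3$, $s\geq1$ and $J\subset\{0,1,\ldots,s\}$. There is a CH-foliation on $(\C^n,0)$ with a reduction of singularities having exactly $s$ nodal separating blocks and the following property. If $C_0,\ldots,C_s$ are the components of $E\setminus\Sep$, there is one irreducible invariant hypersurface whose strict transform meets $C_k$ for each $k\in J$, and there are no other irreducible invariant hypersurfaces.
\end{theorem}

Taking $J=\{0,\ldots,s\}$ shows that the bound $s+1$ is sharp. The case $J=\emptyset$ settles another question. Cano and Ravara-Vago \cite{CRV} conjectured the following local version of Brunella's alternative: a CH-foliation on $(\C^3,0)$ without invariant surface has a neighborhood of the origin in which every leaf contains a germ of analytic curve at the origin. They proved it when the reduction of singularities uses only points and curves of equireduction as centers; see also \cite{CRS}.

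\begin{corollary}\label{cor:brunella}
The conjecture is false. There is a CH-foliation $\F_0$ on $(\C^3,0)$ without invariant surface such that, for every small enough neighborhood $U$ of the origin, some nonempty open set is a union of leaves of $\F_0\vert_U$ that contain no germ of analytic curve at the origin.
\end{corollary}

Theorem \ref{teo:count} rests on the parity idea of \cite{CMR}, which we carry out with a double covering of $E$. For Theorem \ref{teo:main} we desingularize only pull-backs of $\F_0$ to dimensions two and three. In dimension two we apply an index theorem from \cite{CR}. In dimension three we glue local invariant surfaces by the method of \cite{CC}. As in \cite{CM}, we then pass from dimension three to dimension $n$; here this is done by showing that certain Laurent coefficients vanish. The examples come from a surgery that inserts a cone of Jouanolou's type into a product foliation.

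\section{Preliminaries}

The form $\omega$ is holomorphic and integrable, and its zero set $\operatorname{Sing}\F_0$ has codimension at least two. An {\em arc} is a holomorphic germ $\gamma$ with source $(\C,0)$. It is {\em invariant} if $\gamma^*\omega=0$. Following \cite{CMR}, the foliation is {\em dicritical} if there is $\psi:(\C^2,0)\rightarrow(\C^n,0)$ such that $\psi^*\omega=h\,dy$ with $h\not\equiv0$, and the arc $\psi(0,y)$ is invariant. A constant arc is invariant, so a non-dicritical foliation has no fans.

\subsection{Modifications}
A {\em modification} $\pi:M\rightarrow(\C^n,0)$ is the blow-up of an ideal $\mathcal I$ whose zero set $Z\ni0$ has codimension at least two, with the requirement that $M$ be nonsingular. We put
$$
E=\pi^{-1}(Z),\qquad K=\pi^{-1}(0),\qquad \F=\pi^*\F_0 .
$$
We impose no condition on the singularities of $\F$ or of the hypersurface $E$. We represent $\pi$ over a ball small enough for the local conic structure to apply. Thus $M$, $E$ and the irreducible components of $E$ retract by deformation onto their intersections with $K$.

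An arc $\gamma$ at $0\in\C^n$ that is not contained in $Z$ has a unique lift $\tilde\gamma$ to $M$. We say that $\gamma$ {\em lands} at $\tilde\gamma(0)\in K$. If $f_0,\ldots,f_r$ generate $\mathcal I$, then $\tilde\gamma=(\gamma,[f_0\circ\gamma:\cdots:f_r\circ\gamma])$. Hence any given jet of $\tilde\gamma$ is determined by a finite jet of $\gamma$.

We use two elementary tools. The first is a variant of the transversality theorem of Mattei and Moussu \cite{MMo}.

\begin{lemma}\label{lem:transv}
Let $\theta$ be a holomorphic $1$-form on $(\C^m,0)$ and $Y\subset(\C^m,0)$ an analytic set. Assume that $Y$ and the zero set of $\theta$ have codimension at least two. Given an arc $\gamma$ at $0$ and $N\geq1$, there is $\phi:(\C^2,0)\rightarrow(\C^m,0)$ such that $\phi(x,0)\equiv\gamma(x)$ modulo $x^N$, $\phi^{-1}(Y)\subset\{0\}$, and $\phi^*\theta$ has no zeros outside the origin.
\end{lemma}
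\begin{proof}
Let $\mathcal P$ be the space of polynomial maps $a:\C^2\rightarrow\C^m$ of degree at most $N+1$ with components in the ideal $(x^N,y)$. Put $\phi_a=\gamma(x)+a(x,y)$. At any $\xi\neq0$ the $1$-jet of $a$ can be prescribed freely. The $1$-jets $(q,A)\in\C^m\times\operatorname{Hom}(\C^2,\C^m)$ with $q\in Y$ or $\theta_q\circ A=0$ form an analytic set of codimension at least two. So the pairs $(a,\xi)$, $\xi\neq0$, for which the $1$-jet of $\phi_a$ at $\xi$ lies in this set form an analytic set of dimension at most $\dim\mathcal P$. By Sard's theorem, for almost every $a$ there are only countably many such $\xi$. Together with the origin they form an analytic germ, which is therefore reduced to the origin.
\end{proof}

The second tool follows from the Cauchy estimates on $|x|=r$ and the maximum principle:
\begin{quote}
(H) Let $f(x,w)$ be holomorphic near $\{0<|x|\leq r\}\times\{0\}\subset\C\times\C^m$. If all its Taylor coefficients with respect to $w$ extend holomorphically to $x=0$, then $f$ extends holomorphically to a neighborhood of the origin.
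\end{quote}

\subsection{Simple Points}
By Seidenberg's theorem \cite{Sei}, finitely many blow-ups make the singularities of a plane foliation {\em simple}: the eigenvalues are not both zero and their quotient is not a positive rational number. A simple singularity has exactly two formal separatrices. Both converge, except perhaps the weak separatrix of a saddle-node. The Camacho--Sad index of the strong separatrix of a saddle-node is zero. We shall use the following result, \cite[Theorem 4]{CR}.
\begin{quote}
(I) Let $D'$ be a normal crossings union of compact nonsingular curves in a surface, invariant by a foliation with simple singularities. Assume that its dual graph is a tree and that its intersection matrix is negative definite. Then there is a singular point of the foliation, not a corner of $D'$, at which the index of $D'$ has negative real part.
\end{quote}

Consider now a codimension one foliation and a normal crossings divisor on a germ of nonsingular threefold along a compact analytic set. By Cano's theorem \cite{Can}, after finitely many blow-ups with nonsingular centers, every point $p$ is simple for the transformed foliation and for the total divisor $D$, exceptional components included. The normal forms in \cite{Can,CC} provide a dimensional type $\tau\in\{1,2,3\}$ and formal coordinates $x_1,x_2,x_3$ at $p$ with these properties:
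\begin{enumerate}
\item[(S1)] The components of $D$ through $p$ are coordinate planes. The invariant formal surfaces are the planes $x_i=0$, $i\leq\tau$. At most one of them is not contained in $D$, and every invariant formal arc lies in one of them. The singular locus is the union of the lines $x_i=x_j=0$, $i<j\leq\tau$.
\item[(S2)] If $\tau=2$, the foliation is analytically the product of a simple plane singularity and a line.
\end{enumerate}
If there is an invariant formal surface not contained in $D$, we denote it by $H_p$ and call $p$ a {\em trace point}. A trace point is {\em convergent} if $H_p$ converges. The next lemma is essentially contained in \cite{CC}. We prove it in Section \ref{app:conv}.

\begin{lemma}\label{lem:conv}
A point $p$ is a convergent trace point in each of the following cases:
\begin{enumerate}
\item There is an invariant arc at $p$ that is not contained in $D$.
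\item The point $p$ is a limit of singular convergent trace points.
\end{enumerate}
\end{lemma}

\section{Nodal Separating Blocks and Their Complement}

A point $p\in E$ is a {\em nodal corner} if there are coordinates at $p$ in which $E=(x_1\cdots x_\tau=0)$ and $\F$ is defined by
$$
\sum_{i=1}^\tau\lambda_i\frac{dx_i}{x_i},\qquad \lambda_1,\ldots,\lambda_k>0>\lambda_{k+1},\ldots,\lambda_\tau,\quad 1\leq k<\tau,
$$
where $\sum m_i\lambda_i\neq0$ for all $m\in{\mathbb Z}_{\geq0}^\tau\setminus\{0\}$. The nodal corners near $p$ form the set $x_1\cdots x_k=x_{k+1}\cdots x_\tau=0$. Its complement in $E$ has locally two connected components, the {\em sides} at $p$. One is contained in $x_1\cdots x_k=0$ and the other in $x_{k+1}\cdots x_\tau=0$.

\begin{definition}
A {\em nodal separating block} is a connected component of the set of nodal corners that is closed in $M$ and meets $K$.
\end{definition}

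The blocks are disjoint unions of irreducible components of $\operatorname{Sing}\F$, so there are finitely many. For a nodal reduction of singularities as in \cite{CMR}, nodal points are linearizable and the points of the separator set are corners \cite[Lemma 1]{CMR}. Thus our blocks are the supports of the blocks defined there, and Theorem \ref{teo:main} contains \cite[Theorem 1]{CMR}.

\begin{proposition}\label{pro:count}
If there are $s$ blocks, then $E\setminus\Sep$ has $s+1$ connected components. At each point of $\Sep$, the two sides lie in different components.
\end{proposition}
\begin{proof}
The set $M\setminus E$ is isomorphic to a ball minus an analytic set of codimension at least two, so it is simply connected. Since $\pi_1(M\setminus E)\rightarrow\pi_1(M)$ is onto, $M$ is simply connected. Both $M$ and $E$ retract onto $K$, so $E$ is connected and simply connected.

Fix a block $\B$. For $U$ open in $E$, consider the locally constant functions $U\setminus\B\rightarrow\{1,-1\}$ that take opposite values on the two sides at each point of $U\cap\B$. They are the sections of a two-sheeted covering of $E$. This covering is trivial; let $\varepsilon_\B$ be a global section. The component of $E\setminus\Sep$ that contains the side at $p\in\B$ on which $\varepsilon_\B=1$ is a locally constant function of $p$, hence constant. The same holds for the other side.

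We obtain a graph whose vertices are the components of $E\setminus\Sep$ and whose edges are the blocks. It is connected because $E$ is. The function $\varepsilon_\B$ takes opposite values at the ends of $\B$ and equal values at the ends of any other edge. So $\B$ is not a loop and lies on no cycle. Therefore the graph is a tree with $s$ edges.
\end{proof}

Our proof of Theorem \ref{teo:main} uses only the following property of the pieces.

\begin{definition}\label{def:chamber}
Let $E'$ be a nonempty union of irreducible components of $E$, and let $E''$ be the union of the others. Put $W=E'\cap E''$. We say that $C=E'\setminus W$ is a {\em chamber} with {\em wall} $W$ if at every $p\in W$ there are coordinates in which $E'=(x_1\cdots x_k=0)$, $E''=(x_{k+1}\cdots x_\tau=0)$, and $\F$ is defined by a form
$$
\eta=\sum_{i\leq\tau}b_i\frac{dx_i}{x_i}+\sum_{i>\tau}b_i\,dx_i
$$
with holomorphic $b_i$, whose residues $\lambda_i=b_i(p)$, $i\leq\tau$, are real and satisfy
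$$
\lambda_1,\ldots,\lambda_k>0\geq\lambda_{k+1},\ldots,\lambda_\tau,\qquad \sum_{i\leq\tau}m_i\lambda_i\neq0\ \text{ for all } m\in{\mathbb Z}_{>0}^\tau .
$$
\end{definition}

The form $\eta$ is unique up to a unit with positive value at $p$. A chamber is open in $E$. By Proposition \ref{pro:count}, each component $C$ of $E\setminus\Sep$ is a chamber, with $E'=\overline C$ and $W=\overline C\cap\Sep$.

\begin{remark}
A wall may also contain saddle-node corners such as $dx_1/x_1+x_1^r\,dx_2/x_2=0$, with the chamber on the strong side $x_1=0$. It may also contain regular points at which $E''$ is transverse to $\F$.
\end{remark}

\section{Invariant Hypersurfaces in a Chamber}

We prove here a more general form of Theorem \ref{teo:main}. Together with Proposition \ref{pro:count}, it also gives Theorem \ref{teo:count}.

\begin{theorem}\label{teo:technical}
Let $C$ be a chamber without fans. There is an irreducible invariant hypersurface $H_0$ of $\F_0$ whose strict transform $H$ satisfies $\emptyset\neq H\cap E\subset C$.
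\end{theorem}

\subsection{Structure of the proof}
We fix $C$, with wall $W$, throughout this section. Suppose that an arc $\gamma$ lands at $p\in W$. Then $\tilde\gamma^*\eta$ has residue $\sum m_i\lambda_i\neq0$, where $m_i>0$ is the order of $x_i\circ\tilde\gamma$. Since $\pi^*\omega$ and $\eta$ differ by a factor that vanishes only on $E$, we get:
\begin{equation}\label{eq:wall}
\text{\em No invariant arc lands in $W$.}
\end{equation}

We call an arc {\em inner} if it lands in $C$, or if it lands in $W$ and the above residue is positive. Inner arcs exist: $E'$ meets $K$, and at a point of $W$ we can take $m_1$ large. Any arc that has sufficiently high contact with an inner arc is inner.

A {\em section} is a map $\phi:(\C^2,0)\rightarrow(\C^n,0)$ such that $\phi^{-1}(Z)=\{0\}$, the form $\phi^*\omega$ has no zeros outside the origin, and $\phi\circ c$ is inner for some arc $c$. Sections exist by Lemma \ref{lem:transv}. A {\em $C$-branch} of $\phi$ is a branch of curve in $(\C^2,0)$, invariant by $\phi^*\omega$, whose image lands in $C$.

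We first find $C$-branches. We then find invariant surfaces in all three-dimensional extensions of $\phi$. Finally, we assemble these surfaces into a hypersurface.

\subsection{Dimension two}
\begin{proposition}\label{pro:two}
The set of $C$-branches of a section $\phi$ is finite and nonempty.
\end{proposition}
\begin{proof}
Take a nonempty sequence of point blow-ups $\rho:S\rightarrow(\C^2,0)$ such that $\phi\circ\rho$ lifts to $g:S\rightarrow M$ and the transformed foliation has only simple singularities. Put $D=\rho^{-1}(0)=g^{-1}(E)$, and note that $g(D)\subset K$. Let $q$ be a point of a component $D_j$ of $D$. If $g(q)\in W$, then $g^*\eta$ is logarithmic along $D$ near $q$, and its residue along $D_j$ takes at $q$ the value
$$
\mu_j(q)=\sum_{i\leq\tau}\lambda_i\operatorname{ord}_{D_j}(x_i\circ g).
$$
We say that $D_j$ is {\em inner at $q$} if $g(q)\in C$, or if $g(q)\in W$ and $\mu_j(q)>0$.

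{\em This property does not depend on $q\in D_j$.} It is enough to compare $q$ with the nearby points $q'\in D_j$, and only the case $g(q)\in W$ needs an argument. Let $I$ be the nonempty set of $i\leq\tau$ such that $x_i\circ g$ vanishes on $D_j$. If $I\subset\{1,\ldots,k\}$, then $D_j$ is inner at both $q$ and $q'$. If $I\subset\{k+1,\ldots,\tau\}$, it is inner at neither. In the remaining case $g(q')\in W$, and we choose $i_0\in I$ with $i_0\leq k$. For $i\in I$, the holomorphic function $(b_i/b_{i_0})\circ g$ is real on $D_j$ near $q$, by Definition \ref{def:chamber} applied at $g(q')$. So it is constant there, and $\mu_j(q')$ has the same sign as $\mu_j(q)$.

{\em There is an inner component.} Let $\phi\circ c$ be inner, and let $q$ be the point where the lift of $c$ meets $D$. If $g(q)\in C$, every component through $q$ is inner. If $g(q)\in W$, the positive residue of the arc is a combination of the $\mu_j(q)$ with positive coefficients, so some $\mu_j(q)$ is positive.

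{\em Inner components are invariant.} If an inner component $D_j$ meets $g^{-1}(W)$, then $g^*\eta$ has a nonzero residue along $D_j$, and $D_j$ is invariant. Otherwise $g(D_j)\subset C\cap K$. If $D_j$ were not invariant, the germ of $g$ at a generic point of $D_j$ would be a fan.

Now apply (I) to a connected component $D'$ of the union of the inner components. We get a point $q\in D_j\subset D'$, not a corner of $D'$, where the index of $D_j$ has negative real part. Suppose that $q$ lies on another component $D_l$ of $D$. Then $D_l$ is not inner, so $g(q)\in W$ and $\mu_l(q)\leq0<\mu_j(q)$. The index of $D_j$ at $q$ is then $-\mu_l(q)/\mu_j(q)\geq0$, a contradiction.

Hence $q$ is a nonsingular point of $D$. The index is nonzero, so $D_j$ is not the strong separatrix of a saddle-node at $q$. Therefore the other separatrix at $q$ converges. Its image in $\C^n$ is invariant and lands at $g(q)\in C\cup W$. By \eqref{eq:wall}, it gives a $C$-branch.

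Finally, the strict transform of any $C$-branch meets $D$ at a point $q$ with $g(q)\in C$. The components through $q$ are inner, hence invariant. So $q$ is one of the finitely many singular points, and the branch is one of its two separatrices.
\end{proof}

\subsection{Dimension three}
\begin{proposition}\label{pro:three}
Let $\Psi(x,y,t)$ be a map $(\C^3,0)\rightarrow(\C^n,0)$ whose restriction to $t=0$ is a section $\phi$. There is a germ of surface $H\subset(\C^3,0)$, invariant by $\Psi^*\omega$, such that $H\cap(t=0)$ is a nonempty union of $C$-branches of $\phi$.
\end{proposition}
\begin{proof}
The set $\Psi^{-1}(Z)$ and the zero set of $\Psi^*\omega$ meet $t=0$ at most at the origin. So they have dimension at most one. Blow up the origin, principalize $\Psi^*\mathcal I$ by \cite{Hir}, and apply Cano's theorem. We obtain $\sigma:X\rightarrow(\C^3,0)$, with exceptional divisor $D$, and $g:X\rightarrow M$ such that:
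\begin{enumerate}
\item $\pi\circ g=\Psi\circ\sigma$, $g^{-1}(E)\subset D$ and $\dim\sigma(D)\leq1$.
\item The fiber $F=\sigma^{-1}(0)$ is a union of components of $D$.
\item Every point is simple for $D$ and the transformed foliation.
\end{enumerate}
Since $g(F)\subset K$, the set $F^C=F\cap g^{-1}(C)$ is open in $F$. Every component of $F$ that meets $F^C$ is invariant. Indeed, otherwise we could find coordinates $(x',y',z')$ at a point of $F^C$ in which $F=(x'=0)$ and the foliation is $dy'=0$. The restriction of $g$ to a generic plane $z'=\text{constant}$ would then be a fan.

Let $\Sigma$ be the set of convergent trace points in $F^C$. These points are singular, since they lie on two invariant surfaces.

{\em The set $\Sigma$ is nonempty.} Apply Lemma \ref{lem:transv} to $\Psi^*\omega$, to $Y=\sigma(D)$ and to an arc whose image by $\Psi$ is inner, with $N$ large. We obtain $\phi'$ such that $\phi'^{-1}(\sigma(D))=\{0\}$ and $\Psi\circ\phi'$ is a section. This section has a $C$-branch by Proposition \ref{pro:two}. Its image by $\phi'$ lifts to an invariant arc in $X$, not contained in $D$, through a point of $F^C$. This point lies in $\Sigma$ by Lemma \ref{lem:conv}(1).

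{\em The set $\Sigma$ is closed.} A point $p\in\overline\Sigma$ is a convergent trace point by Lemma \ref{lem:conv}(2), and $g(p)\in C\cup W$. Take an arc in $H_p$ through $p$ that is not contained in $D$. Its image by $\Psi\circ\sigma$ is an invariant arc landing at $g(p)$. By \eqref{eq:wall}, we have $g(p)\in C$.

Now take $p\in\Sigma$ and $q\in F$ near $p$. If $q\in H_p$, then $q\in\Sigma$, and $H_q$ is the germ of $H_p$ at $q$ by the uniqueness in (S1). Conversely, if $q\in\Sigma\setminus\{p\}$, then $q$ lies on a branch of the singular locus at $p$ that is contained in only one component of $D$. By (S1), this branch lies in $H_p$. Since $\Sigma$ is compact, the germs $H_p$ therefore glue to an invariant surface $\widetilde H$, closed in a neighborhood of $F$, with $\widetilde H\cap F=\Sigma$. By Remmert's proper mapping theorem, $H=\sigma(\widetilde H)$ is a germ of invariant surface.

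The plane $t=0$ is not invariant, so it meets $H$ along a curve, and this curve is invariant by $\phi^*\omega$. Each of its branches is the image of an arc in $\widetilde H$ through some $p\in\Sigma$. So its image by $\phi$ lands at $g(p)\in C$.
\end{proof}

\subsection{End of the proof}
Fix a section $\phi$. Choose the coordinates $x,y$ so that $x=0$ is not a $C$-branch. For $w,v\in\C^n$, put
$$
\Phi(x,y,w)=\phi(x,y)+w,\qquad \Psi_v(x,y,t)=\Phi(x,y,tv).
$$
Proposition \ref{pro:three} gives a surface $H_v$ for each $\Psi_v$. By Proposition \ref{pro:two}, there are only finitely many possibilities for the curve $H_v\cap(t=0)$. Hence the same curve $\Gamma$ occurs for all $v$ in a set $V\subset\C^n$ that is contained in no algebraic hypersurface.

For $r$ small, $\Gamma$ is an unramified covering, of some degree $d$, of $0<|x|\leq r$. The form $\phi^*\omega$ does not vanish at the points of this covering, and it annihilates the tangent line of $\Gamma$. So its coefficient of $dy$ is nonzero there. Consequently, the local leaves of $\Phi^*\omega$ through the $d$ points of $\Gamma\times\{0\}$ over a given $x$ are graphs $y=Y_j(x,w)$. The coefficients of
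$$
P=\prod_{j=1}^d\bigl(y-Y_j(x,w)\bigr)=y^d+\sum_{k=1}^d a_k(x,w)\,y^{d-k}
$$
are single-valued and holomorphic near $\{0<|x|\leq r\}\times\{0\}$. Write $a_k=\sum_m a_{km}(x,w)$, where $a_{km}$ is a homogeneous polynomial of degree $m$ in $w$.

Take $v\in V$, and let $P_v(x,y,t)$ be the reduced Weierstrass polynomial of $H_v$ with respect to $y$. At a point of $(\Gamma\setminus\{0\})\times\{0\}$ close to the origin, $\Psi_v^*\omega$ is nonzero. So the invariant surface $H_v$ coincides there with the local leaf $y=Y_j(x,tv)$. It follows that $P_v(x,y,t)=P(x,y,tv)$ for small $x\neq0$ and $t$ near $0$. In particular, each $a_{km}(x,v)$ extends holomorphically to $x=0$.

The Laurent coefficients of negative order of $a_{km}(x,w)$ with respect to $x$ are polynomials in $w$. We have just seen that they vanish on $V$, so they are zero. By (H), the $a_k$ are holomorphic at the origin, and $P$ is a Weierstrass polynomial. Each irreducible component of $P=0$ contains a branch of $\Gamma\times\{0\}$, along which it is a leaf. Hence $P=0$ is invariant by $\Phi^*\omega$.

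The map $\Phi$ is a submersion. The vector fields tangent to its fibers are tangent to the foliation, and hence to the hypersurface $P=0$. So this hypersurface is the inverse image by $\Phi$ of an invariant hypersurface of $\F_0$ containing $\phi(\Gamma)$. Let $H_0$ be an irreducible component of the latter that contains a branch of $\phi(\Gamma)$. Its strict transform $H$ meets $C\cap K$.

By \eqref{eq:wall}, $H$ does not meet $W\cap K$. Moreover, $H\cap K$ is connected by Zariski's connectedness theorem, since $H_0$ is an irreducible germ. As $C$ is open and closed in $E\setminus W$, we get $H\cap K\subset C$. Thus $H\cap E\subset C$ in a neighborhood of $K$. This proves Theorem \ref{teo:technical}. \qed

\section{Nodal Blocks Without Invariant Hypersurfaces}

In this section we prove Theorem \ref{teo:examples} and Corollary \ref{cor:brunella}. It is enough to treat $n=3$, since we can then take the product with $\C^{n-3}$. We need the following plane foliations, which are constructed in Section \ref{app:plane}.

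\begin{proposition}\label{pro:plane}
Let $\alpha<0$ be a quadratic irrational number. There is a foliation $\G$ on $\PP^2$ such that:
\begin{enumerate}
\item A line $L$ is the only irreducible invariant algebraic curve.
\item There is a linearizable singular point $P\in L$ at which $L$ has index $\alpha$.
\item At every other singular point the eigenvalues are nonzero and their quotient is not real.
\end{enumerate}
\end{proposition}

\subsection{The Product Model}
Blow up the origin of $\C^2$, and then blow up $s$ more times the point where the strict transform of $y=0$ meets the divisor. We get a surface $S$ and a chain $D=D_0\cup\cdots\cup D_s$, with $D_k^2=-2$ for $k<s$ and $D_s^2=-1$. The strict transform of the curve $f_k=y-x^{k+1}=0$ meets $D_k$ transversally at a point $q_k$. The matrix with entries $\operatorname{ord}_{D_k}f_j=\min(j,k)+1$ is invertible. So we can choose real numbers $\lambda_j$ such that the pull-back of $\sum_{j=0}^s\lambda_j\,df_j/f_j$ has residue $\mu_k=(-\sqrt2)^k$ along $D_k$.

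This closed logarithmic form defines a foliation $\mathcal L$ on $S$. All the $D_k$ are invariant, and the $s$ corners of $D$ are nodal. The only other singular points are the $q_k$. In suitable coordinates $(t,y)$ at $q_k$, we have $D_k=(y=0)$ and $\mathcal L$ is given by
\begin{equation}\label{eq:linear}
\frac{dy}{y}-\beta_k\frac{dt}{t},\qquad \beta_k=D_k^2+\frac{\mu_{k-1}+\mu_{k+1}}{\mu_k},
\end{equation}
where $\mu_{-1}=\mu_{s+1}=0$. The value of $\beta_k$ comes from the Camacho--Sad formula, and it is a negative quadratic irrational. We start from the product foliation on $S\times(\C,0)$, and we denote by $z$ the last coordinate.

\subsection{The Surgery}
Fix $k\notin J$ and take $\G$ as in Proposition \ref{pro:plane}, with $\alpha=\beta_k-1$. Choose homogeneous coordinates $[T:U:Y]$ in which $L=(Y=0)$ and $P=[1:0:0]$. Let $\mathcal C$ be the pull-back of $\G$ to $\C^3$ by
$$
(t,y,z)\mapsto[t:t^2+z:y].
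$$
In the coordinates $(t,t^2+z,y)$, it is the cone over $\G$. The plane $y=0$ is invariant. The $t$-axis is a parabola in this plane, tangent to the singular line over $P$. Because of this tangency, a small loop in the $t$-axis detects only the linear holonomy around $P$.

To make this precise, put $u=U/T$ and $v=Y/T$. Since $P$ is linearizable, $\G$ is defined near $P$ by a closed form
$$
\frac{dv}{v}-\alpha\frac{d(u-a(v))}{u-a(v)}+dh,
$$
where $h$ is holomorphic and $u=a(v)$ is the separatrix transverse to $L$. For small $r$, consider the annulus $\Lambda=\{r\leq|t|\leq2r,\ y=z=0\}$. We have $u=t+z/t$ and $v=y/t$, so $(u-a(v))/t$ equals $1$ on $\Lambda$ and has a holomorphic logarithm nearby. Hence $\mathcal C$ is defined near $\Lambda$ by
$$
\frac{dy}{y}-(1+\alpha)\frac{dt}{t}+d\kappa,
$$
where $\kappa$ is holomorphic and single-valued. The map
$$
\chi(t,y,z)=(t,ye^{\kappa},z)
$$
is a biholomorphism between neighborhoods of $\Lambda$. It sends $\mathcal C$ to the product foliation \eqref{eq:linear}.

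Remove the disc $\{|t|\leq r\}$ around $q_k$ from $D\times\{0\}$, and take a thin neighborhood of the rest in $S\times\C$. Glue it, by means of $\chi$, to a thin neighborhood of the disc $\{|t|<2r,\ y=z=0\}$ in $(\C^3,\mathcal C)$. Do this for every $k\notin J$. After shrinking, we obtain a foliated nonsingular threefold $M_1$, which we regard as a germ along a copy $K_1$ of $D$. We denote by $o_k\in K_1$ the vertex of the $k$-th cone.

The map $\chi$ is the identity on $y=0$. So $M_1$ contains invariant surfaces $G_k\simeq D_k\times(\C,0)$, which meet exactly as in the product. The normal bundle of $G_k$ still has degree $D_k^2$ on the fibers, because its transition function has been multiplied by an exponential.

We now use the theorem of Fujiki and Nakano \cite{FN}. It says that a nonsingular hypersurface which is a $\PP^1$-bundle, with normal bundle of degree $-1$ on the fibers, is the exceptional divisor of the blow-up of a manifold along the base. Thus we can contract $G_s$. The surface $G_{s-1}$ meets $G_s$ transversally along a section. So it is mapped isomorphically onto its image, and its normal degree becomes $-1$. Continuing in this way, we get
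$$
\pi_1:(M_1,K_1)\rightarrow(\C^3,0),
$$
a composition of $s+1$ blow-ups of nonsingular curves, with exceptional divisor $E_1=\bigcup G_k$. The foliation descends to the complement of the curve $Z_1=\pi_1(E_1)$. By Levi's extension theorem, it extends to a foliation $\F_0$ on $(\C^3,0)$.

The nodal curve $G_{s-1}\cap G_s$ maps onto each of the centers. Since there is no nonconstant holomorphic first integral near a nodal point, all the centers lie in the singular locus. In particular, $Z_1\subset\operatorname{Sing}\F_0$.

\subsection{Blocks and Invariant Surfaces}
Blow up each $o_k$. Near the new component, which is a dicritical plane, the foliation is the pull-back of $\G$ by the projection of the tautological line bundle. Then blow up the fibers of this bundle over the singular points of $\G$ outside $L$. We obtain a reduction of singularities $\pi$ of $\F_0$.

All the final singular points have dimensional type two and none is a saddle-node. So $\F_0$ is a CH-foliation, see \cite[Section 1]{CRV}. The only nodal points are those of the $s$ curves $G_{k-1}\cap G_k$, and these curves are the blocks. We denote by $C_k$ the component of $E\setminus\Sep$ that meets $G_k$.

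The strict transform by $\pi_1$ of an invariant surface of $\F_0$ meets $K_1$ and is not contained in $E_1$. It cannot pass through a regular point of $K_1$, nor through a nodal corner. It cannot pass through a vertex $o_k$ either. Indeed, the radial vector field of the cone is tangent to $\mathcal C$, and hence to any invariant surface. Such a surface is then a cone over an invariant algebraic curve of $\G$, so it is the plane $y=0$, which lies in $E_1$.

There remain the points $(q_k,0)$ with $k\in J$. At each of them, $t=0$ is the only invariant surface outside $E_1$. It is closed in a neighborhood of $K_1$, so it projects onto an invariant surface of $\F_0$, whose strict transform meets $C_k$. This proves Theorem \ref{teo:examples}. \qed

\subsection{The Leaves Near a Block}
To prove Corollary \ref{cor:brunella}, take $J=\emptyset$. Around the point $G_0\cap G_1\cap K_1$, choose a closed polydisc $\Delta=\{|u|,|v|,|z|\leq\epsilon\}$ in which $E_1=(uv=0)$ and the foliation is $du/u-\sqrt2\,dv/v=0$. Put
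$$
N=\{(u,v,z)\in\Delta;\ |v|^{\sqrt2}<|u|<2|v|^{\sqrt2}\}.
$$
The closure of $N$ meets $E_1$ only along $u=v=0$. Since $z=0$ on $K_1$, the compact set $\overline N\cap\partial\Delta$ is disjoint from $K_1$. So it is disjoint from $\pi_1^{-1}(U)$ for every small enough neighborhood $U$ of the origin.

The function $|u|/|v|^{\sqrt2}$ is constant along the leaves in $\Delta\setminus E_1$. Hence $N\cap\pi_1^{-1}(U)$ is a nonempty open union of leaves of the foliation on $\pi_1^{-1}(U)\setminus E_1$. These project onto leaves of $\F_0\vert_U$, because $Z_1\subset\operatorname{Sing}\F_0$. A germ of curve at the origin contained in one of them, apart from the origin itself, would lift to an arc through $u=v=0$. The orders of $u$ and $v$ along this arc would have quotient $\sqrt2$, which is impossible. \qed

\section{Appendix: Convergence at Trace Points}\label{app:conv}

We prove Lemma \ref{lem:conv}. In analytic coordinates $x,y,z$ at $p$, let $A\,dx+B\,dy+G\,dz$ be a generator of the foliation. A formal or analytic invariant graph $z=f(x,y)$ satisfies
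\begin{equation}\label{eq:graph}
A(x,y,f)+G(x,y,f)f_x=0,\qquad B(x,y,f)+G(x,y,f)f_y=0 .
\end{equation}

(1) By (S1), $p$ is a trace point and the arc lies in $H_p$. Choose the coordinates so that $H_p$ is a formal graph $z=\hat f(x,y)$ and the arc is $(t^m,y(t),z(t))$. The arc is not contained in the singular locus, since the latter lies in $D$. By \eqref{eq:graph}, $G$ does not vanish identically on it. The Cauchy problem
$$
\frac{\partial f}{\partial u}=-\frac BG\bigl(t^m,y(t)+u,f\bigr),\qquad f(t,0)=z(t),
$$
has a holomorphic solution near $\{0<|t|\leq r\}\times\{0\}$, whose Taylor coefficients in $u$ are meromorphic at $t=0$. Its solution in $\C((t))[[u]]$ is unique, and $\hat f(t^m,y(t)+u)$ is a solution. So these coefficients have no poles. By (H), the series $\hat f(t^m,y(t)+u)$ converges. Hence $\hat f(t^m,y)$ converges, and so does $\hat f$.

(2) We may assume that the given points lie on $T\setminus\{p\}$, where $T$ is a branch of the singular locus at $p$. By (S1), $T$ is nonsingular and lies in only one component of $D$. Thus $p$ is a trace point and $T\subset H_p$. Choose coordinates in which this component is $y=0$ and $T=(y=z=0)$. Then $H_p$ is a formal graph $z=\sum_{k\geq1}\hat f_k(x)y^k$.

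The points of $T\setminus\{p\}$ near $p$ have dimensional type two. By (S2), convergence is a locally constant property on this punctured disc, so it holds at all its points. The corresponding surfaces form a graph $z=\sum_{k\geq1}f_k(x)y^k$, holomorphic near $\{0<|x|\leq r\}\times\{0\}$.

Note that $y$ divides $G$ and that $B$ vanishes on $T$. So the coefficient of $y^k$ in the second equation of \eqref{eq:graph} gives
$$
(B_z+kG_y)(x,0,0)\,f_k=R_k(x,f_1,\ldots,f_{k-1}),
$$
where $R_k$ is a polynomial in the $f_j$ with coefficients holomorphic in $x$. The $\hat f_k$ satisfy the same equations. For $x\neq0$, the values of $G_y$ and $-B_z$ at $(x,0,0)$ are the eigenvalues of a simple plane singularity. Hence $B_z+kG_y\neq0$ there. By induction, $f_k$ is meromorphic at $0$ and its Laurent series is $\hat f_k$. So $f_k$ has no pole, and (H) shows that $H_p$ converges. \qed

\section{Appendix: A Family of Quadratic Foliations}\label{app:plane}

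It is classical that a generic quadratic vector field has no invariant algebraic curve in $\C^2$. Proposition \ref{pro:plane} requires a prescribed index at infinity, so we give a direct proof.

Put $\ell_1=x$, $\ell_2=y$, $\ell_3=x+y$ and $Q=\ell_1\ell_2\ell_3$. Put $\alpha_1=\alpha$, $\alpha_2=\sqrt{-1}$ and $\alpha_3=1-\alpha_1-\alpha_2$. For a nonzero linear form $\ell$, let $\G$ be defined by
$$
\theta=\theta_2+d\ell,\qquad\theta_2=Q\sum_{j=1}^3\alpha_j\frac{d\ell_j}{\ell_j}.
$$
We show that almost every $\ell$ is suitable.

{\em Singular points.} The line at infinity $L$ is invariant. Its singular points are the three points $P_j$ in the directions $\ell_j=0$. In coordinates $(u,v)$ at $P_j$ with $L=(v=0)$ and $\ell_j=u/v$, the form $uv\,\theta/Q$ has linear part $\alpha_jv\,du-u\,dv$. So the index of $L$ at $P_j$ is $\alpha_j$. The indices $\alpha_2$ and $\alpha_3$ are not real. The point $P=P_1$ is linearizable by Siegel's theorem \cite{Sie}, since a quadratic irrational is Diophantine.

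An affine singular point $p$ satisfies $\theta_2(p)=-d\ell$. The linear part there is $DX(p)$, where $X$ is the quadratic vector field dual to $\theta_2$. At $p=(1,0)$, the eigenvalues of $DX(p)$ are proportional to $2\alpha_2$ and $\alpha_2-1$. Thus the rational function $(\operatorname{tr}DX)^2/\det DX$ takes a non-real value. Therefore the set of $p$ at which $DX(p)$ is degenerate or has a real quotient of eigenvalues has measure zero. So does its image by the polynomial map $p\mapsto-\theta_2(p)$. Hence (3) holds for almost every $\ell$.

{\em Invariant curves.} Let $F=0$ be an irreducible invariant affine curve of degree $m$. It meets $L$ only at some of the $P_j$, and at each of them it is the unique separatrix transverse to $L$. So, up to a constant, the top homogeneous part $F_m$ is a product of $m\leq3$ distinct forms $\ell_j$.

The involution $\iota(x,y)=(-x,-y)$ satisfies $\iota^*\theta=-\theta$ and fixes the $P_j$. So it preserves the curve, and $F\circ\iota=(-1)^mF$. Write $\theta\wedge dF=F\,\Theta$. The coefficient of the $2$-form $\Theta$ is odd and has degree at most one. Comparing the terms of top degree gives $\Theta=\theta_2\wedge dF_m/F_m$. There are three cases.

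If $m=1$, then $F=\ell_j$ and $d\ell\wedge d\ell_j=0$. We exclude this by taking $\ell$ not proportional to any $\ell_j$.

If $m=2$, then $F=F_2+e$ with $e\in\C$, and $d\ell\wedge dF_2=e\,\Theta$. The linear map $\ell\mapsto d\ell\wedge dF_2$ is injective. So, for each of the three choices of $F_2$, this can happen for at most one direction of $\ell$. We exclude these directions.

If $m=3$, then $F=Q+\ell'$ with $\ell'$ linear. The terms of degree zero give $d\ell\wedge d\ell'=0$, so $\ell'=e\ell$ with $e\in\C$. The terms of degree two give $d\ell\wedge dQ+e\,\theta_2\wedge d\ell=e\,\ell\,\Theta$. Contracting with the radial vector field, we obtain
$$
(e-3)\,Q\,d\ell+\ell\,(dQ-e\,\theta_2)=e\,\ell\,(dQ-3\theta_2).
$$
Since $\ell$ does not divide $Q$, we have $e=3$, and then $dQ=3\theta_2$. This means that every $\alpha_j$ equals $1/3$, which is false. \qed

\end{document}
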